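\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\CC{\mathcal C}
\def\LL{\mathcal L}
\def\GG{\mathcal G}
\def\JJ{\mathcal J}
\def\eps{\varepsilon}
\def\CLE{\mathrm{CLE}_6}

\begin{document}

\title{Bottlenecks or averaging: the two scaling limits of\\ First Passage Percolation on critical planar clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study First Passage Percolation (the SI epidemic) on large clusters of critical site percolation on the triangular lattice. For passage times with tail exponent $\alpha$, we find the scaling limit for every $\alpha$ other than $\alpha_c=3/(4d)\approx0.663$, where $d$ is the chemical distance exponent. For $\alpha<\alpha_c$, the limit is a new conformally covariant random metric on the $\CLE$ gasket, in which all the time is spent at a Poisson set of pivotal points. For every non-zero law with a finite moment of order greater than $\alpha_c$, even if the mean is infinite, the passage time is asymptotic to a deterministic constant times the chemical distance. The limit is then the geodesic $\CLE$ metric.
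\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

In the SI model, also known as First Passage Percolation (FPP), an infection moves through a graph with i.i.d.\ random delays $\xi$. Bursty communication leads to delays with a tail $\P(\xi>t)\approx t^{-\alpha}$ and infinite mean. The basic question is whether the graph has enough cycles for the infection to get around the rare long delays.

Medvedev and Pete \cite{MP} studied this for $\alpha\in(1/2,1)$. They showed that expected infection times stay finite until the process can be held up at a bridge, and that a few extra edges postpone this moment dramatically in critical random trees and near-critical Erd\H{o}s--R\'enyi graphs. They also asked whether the process on a large critical tree has a distributional scaling limit. On a tree no delay can be avoided, and the answer is short (Section~\ref{s.tree}). We take up the same question for critical percolation in the plane. Here the clusters have both bottlenecks and cycles on every scale, so the two effects compete.

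Two exponents are involved. A crossing of a box of size $n$ must pass through about $n^{3/4}$ pivotal sites \cite{SW}; their counting measure has a conformally covariant limit, constructed by Garban, Pete and Schramm \cite{GPS1}. The shortest crossing has length $n^{d+o(1)}$. The existence of $d$ was recently proved by \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY}, who showed that the graph distance (or chemical distance) converges to the geodesic $\CLE$ metric of \cite{AMY,MY}. This is FPP with $\xi\equiv1$, and to our knowledge it is the only case where the scaling limit was known. One has $1<d<4/3$ \cite{AB,DHS}, and simulations give $d\approx1.131$.

The longest delay at a pivotal site is about $n^{3/(4\alpha)}$. This exceeds $n^d$ exactly when $\alpha$ is smaller than
$$\alpha_c:=\frac{3}{4d}\in\Big(\frac9{16},\frac34\Big).$$
For resistor networks, the analogous comparison underlies the physics prediction of non-universal conductivity exponents \cite{KS,St,MGM}. We prove that $\alpha_c$ separates two universality classes of FPP, and identify the scaling limit in each.

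\subsection{Results and outline}

Each site of the triangular lattice is open with probability $1/2$. Independently, the sites carry i.i.d.\ weights $\xi_v\in[0,\infty)$, with $\P(\xi>0)>0$. For distinct $x,y$ in one open cluster, $T(x,y)$ is the least total weight of an open path from $x$ to $y$, and $D(x,y)$ is the least number of sites on such a path. Both are $0$ for $x=y$.

To fix one large cluster, let $\CC_n$ be the innermost open cluster whose outer boundary surrounds the box $\Lambda_n$ of radius $n$. Let $\nu_n$ be the uniform probability measure on $\CC_n$. Let $q(n)=n^{d+o(1)}$ be the normalization of $D$ in \cite{DMMY}. Let $h(n)=n^{3/4+o(1)}$ be the normalization of the pivotal measure in \cite{GPS1}, that is, $n^2$ times the four-arm probability.

We now describe the new limit. After scaling space by $1/n$, the percolation interfaces, oriented with open sites on their left, converge to the full-plane $\CLE$, denoted by $\Gamma$. The outer boundary of $\CC_n$ converges to a loop $\LL$, and $\nu_n$ converges to a measure $\nu$. Let $\mu$ be the pivotal measure of $\Gamma$ (see Section~\ref{ss.prelim}). Given $\Gamma$, let $\Pi$ be a Poisson process of points $z$ with weights $w_z$, of intensity
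$$\mu(dz)\,\alpha w^{-\alpha-1}dw .$$
Let $\Pi_\LL$ consist of those points that are visited only by loops lying on or inside $\LL$.

Exactly two strands of $\Gamma$ pass through each point of $\Pi$. To \emph{switch} at the point is to exchange their outgoing halves. For $x,y$ on no loop, call a finite set $S\subset\Pi$ \emph{avoidable} if, after switching at any subset of $S$, every loop has the same winding number around $x$ as around $y$. Define
\begin{equation}\label{e.Delta}
\Delta_F(x,y)=\min\Big\{\sum_{z\in F\setminus S}w_z:\ S\subset F\text{ avoidable}\Big\},\qquad
\Delta(x,y)=\sup_{F\subset\Pi_\LL\text{ finite}}\Delta_F(x,y).
\end{equation}
Thus travel inside the gasket is free, except for a toll $w_z$ at each Poisson point used.

\begin{theorem}\label{t.heavy}
Suppose that $\P(\xi>t)$ is regularly varying with index $-\alpha$, where $0<\alpha<\alpha_c$. Choose $a(n)$ with $h(n)\P(\xi>a(n))\to1$, so that $a(n)=n^{3/(4\alpha)+o(1)}$.
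\begin{enumerate}
\item[{\bf(1)}] Jointly with the interfaces, $(\CC_n,T/a(n),\nu_n)$ converges in law in the Gromov--Prokhorov topology. In the limit, the distances between independent samples from $\nu$ are given by $\Delta$.
\item[{\bf(2)}] For independent samples $x,y$ from $\nu$, we have $0<\Delta(x,y)<\infty$ a.s. The conditional law of $\Delta(x,y)$ given $\Gamma,x,y$ has unbounded support.
\item[{\bf(3)}] The limit is conformally covariant with exponent $3/(4\alpha)$. Namely, let $f:\Omega\to\Omega'$ be a conformal map between Jordan domains. Map the loops contained in $\Omega$, and the Poisson points on them, by $f$, and multiply each $w_z$ by $|f'(z)|^{3/(4\alpha)}$. The result has the law of the corresponding objects in $\Omega'$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.light}
Suppose that $\E\xi^\beta<\infty$ for some $\beta>\alpha_c$. There is a constant $c_\xi\in(0,\infty)$ such that, for independent uniform sites $x,y\in\CC_n$,
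$$\frac{T(x,y)}{D(x,y)}\longrightarrow c_\xi\qquad\text{in probability.}$$
If $\xi$ is bounded, then $\max_{x,y\in\CC_n}|T(x,y)-c_\xi D(x,y)|/q(n)\to0$ in probability.
\end{theorem}

In Theorem~\ref{t.light}, therefore, $T/q(n)$ has the same scaling limit as $c_\xi D/q(n)$, which by \cite{DMMY} is a multiple of the geodesic $\CLE$ metric.

Both theorems give the limit of the \emph{spreading curve}, the fraction of the cluster infected by time $t$ from a uniform source. Below $\alpha_c$ the limiting passage times stay random even when the cluster is known. Above $\alpha_c$ the cluster determines them. This includes the power laws with $\alpha_c<\alpha\le1$, for which every passage time between distinct sites has infinite mean.

Section~\ref{s.tree} treats trees. Section~\ref{s.paths} contains the main construction, Proposition~\ref{p.reroute}. It reroutes an arbitrary path scale by scale, shortening it and steering it around heavy sites.

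In Section~\ref{s.heavy} we deduce that finitely many pivotal sites account for almost all of the passage time when $\alpha<\alpha_c$. The idea of Poisson marks on pivotal points comes from near-critical percolation \cite{CFN,GPS2}. A Poisson limit for heavy-tailed last passage percolation appears in \cite{HM}.

In Section~\ref{s.light} we show that the best constants in the two inequalities comparing $T$ with $D$ match. Improving optimal bi-Lipschitz constants is the strategy of the uniqueness proofs in \cite{GM,MY}. Here we carry it out directly on the lattice, using pivotal sites to force every path through an improvement.

\subsection{Extensions and open questions}

The case $\alpha=\alpha_c$ remains open. The topology in Theorem~\ref{t.heavy} cannot be upgraded to Gromov--Hausdorff, since the largest weight in $\CC_n$ is $n^{91/(48\alpha)+o(1)}$. It would be interesting to know whether $\Delta$, suitably normalized, tends to the geodesic $\CLE$ metric as $\alpha\uparrow\alpha_c$, and whether both theorems have analogues for effective resistance.

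\subsection{Notation}

We identify the sites with $\mathbb Z^2$ using two lattice directions. Distances and diameters refer to the maximum norm $|\cdot|$ in these coordinates. The ball of radius $r$ around $x$ is the rhombus $\Lambda_r(x)$, and $\Lambda_r=\Lambda_r(0)$. A \emph{path} is always open and self-avoiding. We write $|\gamma|$ for its number of sites, and $\xi(A)=\sum_{v\in A}\xi_v$. To \emph{replace} a path is to give another path with the same endpoints; loops created by concatenation are always erased.

The \emph{$r$-boxes} are the sets $rz+[0,r)^2$, $z\in\mathbb Z^2$, and $m_r(\gamma)$ is the number of them that $\gamma$ meets. For an $r$-box $b$, let $b^+$ be the concentric rhombus of side $21r$. A translation covariant family of variables or events indexed by the $r$-boxes is \emph{local} if each depends only on the states and weights within distance $100r$ of its box.

A \emph{complete $r$-piece} is a path stopped on first reaching distance $10r$ from its start. Every path splits into consecutive disjoint pieces, all complete except perhaps the last. A piece starting in $b$ stays in $b^+$. The number of pieces of one path that start in $b$ is at most $N_b$, defined as one plus the maximal number of disjoint complete pieces starting in $b$.

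Convergence in law to a random metric measure space in the Gromov--Prokhorov topology is equivalent to convergence in law of the matrices of distances between finitely many independent samples. The Gromov--Prokhorov metric is complete and separable \cite{GPW,Lo}. Constants $C$ may change from line to line, and we omit integer parts where they do not matter.

\section{A basic example: critical trees}\label{s.tree}

\begin{proposition}
Let $\mathcal T^N$ be a critical Galton--Watson tree with finite positive offspring variance, conditioned to reach generation $N$. Give its edges i.i.d.\ passage times with $\P(\xi>t)\sim t^{-\alpha}$, $0<\alpha<1$. Then the empirical distribution of the infection times from the root, divided by $N^{1/\alpha}$, converges in law.
\end{proposition}

\begin{proof}
The rescaled height process converges to a Brownian excursion conditioned on its height \cite{LG}. Hence the subtree spanned by the root and $m$ uniform vertices has a shape, and branch lengths divided by $N$, that converge in law. Call the limiting lengths $\ell_e$. Given the tree, the passage times of the branches are independent i.i.d.\ sums. After division by $N^{1/\alpha}$ they converge to $\ell_e^{1/\alpha}S_e$, with i.i.d.\ positive $\alpha$-stable variables $S_e$. So the infection times of the $m$ vertices converge jointly, for each $m$. Convergence of exchangeable sequences implies convergence of their directing measures.
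\end{proof}

This answers the question of \cite{MP} at the level of the spreading curve. On trees, the bottlenecks dominate for all $\alpha<1$.

\section{Paths in critical percolation}\label{s.paths}

\subsection{Preliminaries}\label{ss.prelim}

Let $\pi_1(u,r)$ and $\pi_4(u,r)$ be the probabilities of one open arm and of four alternating arms across an annulus with radii $u$ and $r$. We write $\pi_i(r)$ when the arms start at the neighbours of a site. A site $v$ is \emph{$r$-pivotal} if four alternating arms join its neighbours to $\partial\Lambda_r(v)$. Besides the RSW, FKG, BK and Reimer inequalities, we use the following known results.

\medskip\noindent{\bf(P1) Arms} \cite{Ke,No,SW,GPS1}. Both $\pi_1$ and $\pi_4$ are quasi-multiplicative, and $h(r)\asymp r^2\pi_4(r)$ is regularly varying with index $3/4$. In particular $\sum_{|v|\le r}\pi_4(|v|)\le Ch(r)$. By RSW and BK, $N_b$ has an exponential tail, uniformly in $r$.

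\medskip\noindent{\bf(P2) The critical window.} Mark the sites independently with probability $p$. If $ph(r)\le\lambda$, the probability that the states of the marked sites can be changed to produce four alternating arms from radius $u$ to radius $r'\le r$ is at most $C_\lambda\pi_4(u,r')$ \cite[Lemma 8.4]{GPS2}. If $ph(r)\ge\lambda$, the probability that $\Lambda_{20r}$ contains a path of diameter at least $r$ with no marked site is at most $\eps(\lambda)$, where $\eps(\lambda)\to0$ as $\lambda\to\infty$ \cite{Ke,No}.

\medskip\noindent{\bf(P3) Mixing of scales.} Condition the origin to be $R$-pivotal. Two events, determined respectively inside $\Lambda_r$ and outside $\Lambda_{Lr}$, then have covariance tending to $0$ as $L\to\infty$, uniformly in $r$ and $R\ge Lr$. This is the coupling property of \cite[Section 3]{GPS1}; see also \cite[Lemma 2.3]{Yao}. (Unless there is a fifth arm, the interfaces explored from radius $r$ to radius $\sqrt Lr$ end in four ``faces''. These carry all the dependence between the inside and the outside, and the coupling shows that they are forgotten by radius $Lr$.)

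\medskip\noindent{\bf(P4) Chemical distance} \cite[Theorem 1.1 and Corollary 1.2]{DMMY}. For each $m$, take the cluster of an $n\times n$ rhombus with the $m$th largest diameter, with its graph metric divided by $q(n)=n^{d+o(1)}$. Together with its embedding in the plane, it converges in law in the Gromov--Hausdorff sense to a continuously embedded compact space.

For a rhombus $B$ of side $r$, let $W(B)$ be the sum of the graph diameters (counting sites) of those open clusters of $B$ that have diameter at least $r/4$. The number of macroscopic clusters is tight, so we get:
\begin{itemize}
\item[(a)] $W(B)/q(r)$ is tight;
\item[(b)] for each $\eps>0$, the minimum of $|\gamma|/q(r)$ over paths $\gamma\subset\Lambda_r$ of diameter at least $\eps r$ is bounded away from $0$ in probability.
\end{itemize}
Clusters in the interior of a smaller rhombus converge under both normalizations, so $q(\lambda n)/q(n)$ has a positive limit for each $\lambda$. Hence $q$ is regularly varying with index $d>1$.

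\medskip\noindent{\bf(P5) Scaling limits.} The rescaled interfaces converge to $\Gamma$: in a suitable coupling, the macroscopic loops in a bounded region can be matched and parametrized so that they converge uniformly. No point is visited three times by the loops of $\Gamma$, and $\Gamma$ is conformally invariant \cite{CN}. By scale invariance no loop has distance exactly $1$ from the origin, so the outer boundary of $\CC_n$ converges to a loop $\LL$.

Tile the plane by dyadic rhombi of side $2^{-i}n$. Let $P_n^i$ be the set of sites with four alternating arms to the boundary of the threefold concentric enlargement of their tile. The counting measure of $P^i_n/n$, divided by $h(n)$, converges to a non-atomic measure $\mu^i$ \cite{GPS1}. Also, $|\CC_n|/(n^2\pi_1(n))$ has a positive finite limit, and the rescaled $\nu_n$ converges to a non-atomic measure $\nu$ \cite{CCK}. These convergences are joint with that of the loops, and the limits are functions of $\Gamma$.

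The measures $\mu^i$ increase, and $\mu$ is their limit. Each $\mu^i$ is a sum of the annulus measures of \cite{GPS1} over disjoint tiles, and each annulus measure is dominated by some $\mu^i$. So $\mu$ inherits their conformal covariance, with factor $|f'|^{3/4}$.

\medskip
Every $x\in\CC_n$ has an open arm to distance $n$; call this event $A_x$. For any events $B_x$ and a uniform site $\sigma\in\CC_n$, a first moment bound gives
\begin{equation}\label{e.transfer}
\P(B_\sigma)\le\P\big(\CC_n\not\subset\Lambda_{Rn}\text{ or }|\CC_n|<n^2\pi_1(n)/R\big)+CR^3\sup_x\P(B_x\mid A_x).
\end{equation}
The first term is small for large $R$, uniformly in $n$.

\subsection{Sums along paths}

The first lemma is a greedy lattice animal bound, proved as in \cite{CGGK}.

\begin{lemma}\label{l.animal}
Let $Y_b\ge0$ be a local family with $\|Y_b\|_3\le y$, and let $\ell\ge1$. Outside an event of probability at most $C\exp(-\ell^{1/5})+C\ell^2\P(Y_b>y\sqrt\ell)$, every path $\gamma\subset\Lambda_{\ell r}$ satisfies
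$$\sum_{b\,:\,b\cap\gamma\ne\emptyset}Y_b\le Cy\,(m_r(\gamma)+\ell).$$
The constants are absolute.
\end{lemma}

\begin{proof}
Take $y=1$, and discard the event that some $Y_b$ exceeds $\sqrt\ell$. Fix an integer $m\ge\ell$ and a power of two $a\le\sqrt\ell$, and put $g=\lceil a^{3/2}\rceil$. A connected set of at most $m$ boxes can be traversed in $2m$ steps. It is therefore covered by a chain of at most $Cm/g$ blocks of $3g\times3g$ boxes, centred at consecutively adjacent cells of the $g$-times coarser grid. There are at most $C\ell^2e^{Cm/g}$ such chains.

A chain contains at most $Cmg$ boxes, and each has $Y_b>a$ with probability at most $a^{-3}\le4g^{-2}$. The boxes split into boundedly many classes of independent ones. By the exponential Markov inequality, with probability at least $1-C\ell^2e^{-m/g}$ no chain has more than $C'm/g$ boxes with $Y_b>a$. The errors sum over $a$ and $m$ to at most $C\exp(-\ell^{1/5})$. With $m=m_r(\gamma)+\lceil\ell\rceil$, the sum in the lemma is then at most $m+\sum_a2a\cdot C'ma^{-3/2}\le Cm$.
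\end{proof}

\begin{corollary}\label{c.density}
There is an absolute $\theta_0>0$ with the following property. Suppose that being good is a local property of $r$-boxes, of probability at least $1-\theta_0$. With probability at least $1-C\exp(-\ell^{1/5})$, every path $\gamma\subset\Lambda_{\ell r}$ satisfies
$$m_r(\gamma)\le C\big(\#\{\text{complete $r$-pieces of $\gamma$ starting in good boxes}\}+\ell\big).$$
\end{corollary}

\begin{proof}
The complete pieces start in at least $m_r(\gamma)/21^2-1$ distinct boxes. Apply Lemma~\ref{l.animal} to the indicators of bad boxes, with $y=\theta_0^{1/3}$.
\end{proof}

We record two applications. By (P4b), with probability at least $1-C\exp(-\ell^{1/5})$,
\begin{equation}\label{e.boxes}
m_r(\gamma)\le C\big(|\gamma|/q(r)+\ell\big)\qquad\text{for all }\gamma\subset\Lambda_{\ell r}.
\end{equation}
Next, choose $\delta>0$ with $\P(\xi>\delta)>0$, mark the sites of weight above $\delta$, and use (P2) with a large fixed $r$. With probability tending to $1$,
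\begin{equation}\label{e.length}
|\gamma|\le C\Big(\sum_{v\in\gamma}(\xi_v\wedge1)+n\Big)\qquad\text{for all }\gamma\subset\Lambda_n.
\end{equation}

Superpolynomial tails for chemical distances are established in \cite{DMMY}. The form we need follows quickly from (P4), so we include a proof.

\begin{lemma}\label{l.W}
For rhombi $B$ of side $r$, each moment of $W(B)/q(r)$ is bounded uniformly in $r$.
\end{lemma}

\begin{proof}
Fix $k\ge3$, a large $K$, and $r\ge r_0(K)$. Put $r'=\lfloor r/K\rfloor$, so that $q(r)\ge Kq(r')$. Choose $CK^2$ rhombi $B'\subset B$ of side $r'$, each meeting at most $C$ others, such that every subset of $B$ of diameter at most $r'/2$ lies in one of them.

Each edge of a cluster counted in $W(B)$ belongs to a connected open set of diameter between $r'/4$ and $r'/2$, and hence to a cluster counted in some $W(B')$. Each such small cluster lies in only one cluster of $B$. Therefore $W(B)\le\sum_{B'}W(B')$.

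Separate the largest term, and those overlapping it, from the rest. For $f_r(x)=\P(W(B)>xq(r))$, independence of disjoint rhombi gives
$$f_r(x)\le CK^2f_{r'}(Kx/C)+CK^4f_{r'}(x/K^2)^2 .$$
Choose $K$ with $C^{k+1}K^{2-k}\le1/2$, and then $\eps$ with $CK^{4+4k}\eps\le1/2$. By (P4a) there is $x_0$ such that $f_r(x_0)\le\eps K^{-2k}$ for all $r$, and $f_r(x_0)=0$ for $r<r_0$. Then $f_r(x)\le\eps(x_0/x)^k$ for all $x\ge x_0$. For $x\le K^2x_0$ this follows from the choice of $x_0$. For larger $x$ it follows from the displayed inequality, by induction on $r$.
\end{proof}

\subsection{Getting around heavy sites}

Call $v$ \emph{$(t,r)$-important} if it can be made $r$-pivotal by changing the states of sites of weight above $t$. This does not depend on the state or weight of $v$. Every site is $(t,0)$-important. Define
\begin{align*}
I(t,r)&=\{v:\ \xi_v>t,\ v\text{ is $(t,r)$-important}\},\\
I_x(t,r)&=\{v\in\Lambda_r(x):\ \xi_v>t,\ v\text{ is $(t,|v-x|)$-important}\}.
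\end{align*}

\begin{lemma}\label{l.bypass}
Let $\gamma$ be a path from $x$ to $y$, and let $t\le\infty$.
\begin{enumerate}
\item[(a)] Suppose that $v\in\gamma$ is not $(t,\rho)$-important, where $\rho\le|v-x|\wedge|v-y|$. Then the parts of $\gamma$ before and after $v$ are joined by a path in $\Lambda_\rho(v)\setminus\{v\}$ whose interior sites have weight at most $t$.
\item[(b)] One can replace $\gamma$ by a path within distance $r$ of it, on which every site of weight above $t$ belongs both to $\gamma$ and to $I(t,r)\cup I_x(t,r)\cup I_y(t,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two arms of $\gamma$ from $v$ cut $\Lambda_\rho(v)$ into two sectors. If there is no joining path, then by planar duality each sector contains an arm of sites that are closed or have weight above $t$. Closing these sites makes $v$ pivotal.

(b) While there is a site of weight above $t$ outside the three sets, bypass it by (a), with $\rho=r\wedge|v-x|\wedge|v-y|$. Each step removes such a site, which belongs to the original path, and adds only sites of weight at most $t$ within distance $r$ of it.
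\end{proof}

\begin{lemma}\label{l.count}
Suppose that $\P(\xi>t)h(r)\le\lambda$. Let $t'\ge t$ and $p'=\P(\xi>t')$. The following hold with constants depending only on $\lambda$ and the integer $k\ge1$.
\begin{enumerate}
\item[(a)] The number of sites of $I(t,r)$ of weight above $t'$ in an $r$-box has $k$th moment at most $Cp'h(r)$. Moreover, $\E|I_x(t,r)|^k\le C$.
\item[(b)] For $u\le r$, the expected number of pairs of distinct sites of $I(t,r)$ within distance $u$ of each other, the first in a given $r$-box, is at most $Ch(u)/h(r)$.
\item[(c)] For $r\le n$, we have $\E\big(\#\{v\in I_x(t,r):\xi_v>t'\}\mid A_x\big)\le Cp'h(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $k$ distinct sites within distance $r$ of each other. Let $e_1\le\dots\le e_{k-1}$ be the edge lengths of their minimal spanning tree, and put $e_0=1$, $e_k=r$. The $i$ shortest edges divide the sites into $k-i$ groups, of diameter at most $ke_i$ and at mutual distance at least $e_{i+1}$. Around one site of each group take the annulus with radii $4ke_i$ and $e_{i+1}/4$, if it is non-empty. All these annuli, for $0\le i<k$, are disjoint and avoid the $k$ sites. By (P1) and (P2), given the weights of the $k$ sites, they are all $(t,r)$-important with probability at most
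$$C\prod_{i=0}^{k-1}\pi_4(e_i,e_{i+1})^{k-i}\le C\pi_4(r)\prod_{i=1}^{k-1}\pi_4(e_i).$$
Sum over labelled trees, over the first site and over the edge vectors. This bounds the $k$th factorial moment in (a) by $C(p'h(r))^k$, which gives the first claim. The case $k=2$ gives (b).

The sites of $I_x(t,r)$ at distance in $[2^i,2^{i+1})$ from $x$ belong to $I(t,2^i)$. So their number has $L^k$ norm at most $C(h(2^i)/h(r))^{1/k}$, and these bounds have a bounded sum.

For (c), a site $v$ at distance $\rho$ from $x$ must be $(t,\rho/4)$-important. On $A_x$ there are also arms from $x$ to radius $\rho/4$ and from radius $2\rho$ to $n$. These events are independent, so $v$ contributes at most $Cp'\pi_4(\rho)$ to the conditional expectation. Sum over $v$.
\end{proof}

The next lemma passes from important sites to sites that are pivotal in the actual configuration.

\begin{lemma}\label{l.pivotal}
Given $\lambda,R,\theta>0$, there is $\eta\in(0,1)$ such that the following holds with probability at least $1-\theta$, whenever $r$ is large and $\P(\xi>t)h(r)\le\lambda$. Every path $\gamma\subset\Lambda_{Rr}$, with endpoints $x,y$, can be replaced by a path within distance $2r$ of it, on which every site of weight above $t$ is an $\eta r$-pivotal site of $\gamma$ or lies in $I_x(t,r)\cup I_y(t,r)$.
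\end{lemma}

\begin{proof}
By Lemma~\ref{l.count}(b), for small $\eta$ the sites of $I(t,r)\cap\Lambda_{(R+1)r}$ are more than $\eta r$ apart with probability at least $1-\theta$. Consider the sites of $\gamma\cap I(t,r)$ that are not $\eta r$-pivotal and are at distance at least $\eta r$ from $x$ and $y$. Bypass them one at a time, using Lemma~\ref{l.bypass}(a) with threshold $\infty$ and $\rho=\eta r$. By the separation, no new site of $I(t,r)$ enters the path. Now apply Lemma~\ref{l.bypass}(b), and note that $I(t,r)\cap\Lambda_{r}(x)\subset I_x(t,r)$.
\end{proof}

\begin{lemma}\label{l.force}
Given $\theta>0$, there are $\lambda>0$ and $\eta\in(0,1)$ such that the following holds for large $r$. Mark the sites independently with probability $p\ge\lambda/h(r)$. With probability at least $1-\theta$, every complete $r$-piece starting in a given box contains a marked $\eta r$-pivotal site, at distance between $r$ and $9r$ from its start.
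\end{lemma}

\begin{proof}
Choose $\lambda$ with $\eps(\lambda)\le\theta/2$ in (P2). By monotonicity assume that $p=\lambda/h(r)$, and regard the marks as weights above a threshold. Apply Lemma~\ref{l.pivotal}, with error $\theta/2$, to a subpath that crosses from distance $r$ to distance $9r$. Its replacement contains a path of diameter at least $r$ that stays more than $r$ away from both endpoints. By (P2) this path has a marked site, which must be an $\eta r$-pivotal site of the original subpath.
\end{proof}

\subsection{Rerouting on all scales}

\begin{proposition}\label{p.reroute}
Fix $s>d$ and $k\ge8$, and let $K$ be a sufficiently large integer, depending on $s$. Put $r_j=K^j$, and let $t_j$ be the least $t\ge1$ with $\P(\xi>t)h(r_j)\le K^{-9}$. For all $J\ge0$ and $\ell\ge1$, the following holds on an event of probability at least $1-C\ell^{2-k/2}$ that is determined in $\Lambda_{3\ell r_J}$.

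Every path $\gamma\subset\Lambda_{\ell r_J}$, with endpoints $x,y$, can be replaced by a path whose sites of weight above $t_J$ all belong to $\gamma$, and whose other sites have total weight at most
\begin{equation}\label{e.reroute}
C\big(m_{r_J}(\gamma)+\ell\big)\sum_{j=0}^JK^{s(J-j)}t_j+E_J(x)+E_J(y),
\qquad E_J(x):=\sum_{j<J}t_{j+1}|I_x(t_j,r_j)|.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eps>0$ with $d+4\eps<s$. For large $K$ the $t_j$ are non-decreasing. By enlarging $C$ we may assume that $\ell>K^4$. We construct paths $\gamma=\gamma_J,\gamma_{J-1},\dots,\gamma_0$ from $x$ to $y$.

\medskip\noindent{\bf Good boxes.} Call an $r_{j+1}$-box $b$ good if
\begin{enumerate}
\item[(i)] $N_b\le K^\eps$;
\item[(ii)] every complete $r_{j+1}$-piece starting in $b$ can be replaced, inside $b^+$, by a path that meets at most $K^{d+3\eps}$ of the $r_j$-boxes;
\item[(iii)] $b^+\cap I(t_j,r_j)=\emptyset$.
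\end{enumerate}
For (ii), use a shortest path inside $b^+$, which has at most $W(b^+)$ sites. Regular variation gives $q(21r_{j+1})\le CK^{d+\eps}q(r_j)$. So by Lemma~\ref{l.W} and \eqref{e.boxes}, the probability that (ii) fails decays faster than any power of $K$. The same is true of (i). By Lemma~\ref{l.count}(a), (iii) fails with probability at most $CK^{-7}$. Thus for large $K$ a box is bad with probability at most $K^{-6}$, uniformly in $j$.

\medskip\noindent{\bf One step.} Cut $\gamma_{j+1}$ into $r_{j+1}$-pieces. Replace a piece as in (ii) if it starts in a good box $b$ and $b^+$ is more than $r_j$ away from $x$ and $y$. Keep all other pieces; these include the last one. Then apply Lemma~\ref{l.bypass}(b) with $(t_j,r_j)$, and call the result $\gamma_j$. The replacements from (ii) avoid $I(t_j,r_j)$, $I_x(t_j,r_j)$ and $I_y(t_j,r_j)$. Hence
\begin{equation}\label{e.inherit}
\{v\in\gamma_j:\xi_v>t_j\}\subset\gamma_{j+1}\cap\big(I(t_j,r_j)\cup I_x(t_j,r_j)\cup I_y(t_j,r_j)\big).
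\end{equation}
The path $\gamma_j$ lies within $12r_{j+1}$ of $\gamma_{j+1}$, so all the paths stay in $\Lambda_{2\ell r_J}$.

\medskip\noindent{\bf Counting boxes.} Put $M_j=m_{r_j}(\gamma_j)+\ell K^{J-j}$. By Lemma~\ref{l.animal} with $y=K^{-2}$, the path $\gamma_{j+1}$ meets at most $CK^{-2}M_{j+1}$ bad boxes. The kept pieces start in these boxes, or in boundedly many boxes near $x$ and $y$. Each $b^+$ contains $CK^2$ of the $r_j$-boxes, and Lemma~\ref{l.bypass}(b) multiplies the number of boxes met by at most $9$. Therefore, with $C$ independent of $K$,
$$M_j\le CK^{d+4\eps}M_{j+1}+CK^2\big(K^{-2}M_{j+1}+1\big)+KM_{j+1}\le K^sM_{j+1}.$$
So $M_j\le K^{s(J-j)}M_J$.

\medskip\noindent{\bf Counting weights.} By \eqref{e.inherit}, a site of $\gamma_0$ of weight above $t_j$ lies on $\gamma_1,\dots,\gamma_{j+1}$, for every $j<J$. In particular, the sites of weight above $t_J$ lie on $\gamma$. A site with weight in $(t_j,t_{j+1}]$ lies on $\gamma_j$, and hence in one of the three sets in \eqref{e.inherit}. Lemmas~\ref{l.animal} and~\ref{l.count}(a), with $Y_b=|b\cap I(t_j,r_j)|$, give $|\gamma_j\cap I(t_j,r_j)|\le CM_j$. Finally, the sites of weight at most $t_0$ contribute at most $t_0M_0$. Adding up gives \eqref{e.reroute}.

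Lemma~\ref{l.animal} holds for all paths at once, so the dependence of $\gamma_j$ on the configuration does no harm. Its exceptional probabilities sum to at most $C\sum_{j\le J}(\ell K^{J-j})^{2-k/2}\le C\ell^{2-k/2}$.
\end{proof}

\section{The bottleneck regime}\label{s.heavy}

In this section $\xi$ is as in Theorem~\ref{t.heavy}. Fix $s\in(d,3/(4\alpha))$, and take $K,r_j,t_j$ from Proposition~\ref{p.reroute} with $k=8$. The function $a$ is regularly varying with index $3/(4\alpha)$. Hence
\begin{equation}\label{e.tj}
t_j\asymp a(r_j),\qquad\P(\xi>t_j)h(r_j)\to K^{-9},\qquad\sum_{j\le J}K^{s(J-j)}t_j\le Ct_J.
\end{equation}

\subsection{Finitely many sites suffice}

Let $F_n^i=\{v\in P_n^i:\xi_v>2^{-i}a(n)\}$. For $x\ne y$, let $T_i(x,y)$ be the minimum of $\xi(\gamma\cap F_n^i)$ over paths from $x$ to $y$. These pseudometrics increase with $i$ and are at most $T$.

\begin{proposition}\label{p.cutoff}
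For every $\delta>0$ there is an $i$ such that, for large $n$, the following holds with probability at least $1-\delta$. There is a set $\GG\subset\CC_n$ with $\nu_n(\GG)\ge1-\delta$ and
$$T(x,y)\le(1+\delta)T_i(x,y)+\delta a(n)\qquad\text{for all }x,y\in\GG .$$
\end{proposition}

\begin{proof}
We choose constants in this order: $R$ large, $N$ large, $\eps$ small, $i$ large. The constants $C$ below do not depend on them. We may assume that $\CC_n\subset\Lambda_{Rn}$. Let $\JJ$ consist of the $N$ largest integers $J$ with $r_J\le\eps n$. For any fixed $\eta>0$ and large enough $i$, the set $F_n^i$ contains all $\eta r_J$-pivotal sites of weight above $t_J$, for every $J\in\JJ$.

We first find a scale at which an optimal path meets few boxes. Put
$$n_J(\gamma)=\#\{v\in\gamma\cap F_n^i:\xi_v>t_J\}.$$
By \eqref{e.tj}, Lemma~\ref{l.force} applies with $\theta=\theta_0$ to the marks $\{\xi_v>t_J\}$, at a scale that is a fixed multiple of $r_J$. Corollary~\ref{c.density} then shows that, with probability close to $1$,
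$$m_{r_J}(\gamma)\le C\big(n_J(\gamma)+Rn/r_J\big)\qquad\text{for all }J\in\JJ\text{ and }\gamma\subset\Lambda_{Rn}.$$
Let $\gamma$ attain $T_i(x,y)$. The $t_J$ grow geometrically, so $\sum_{J\in\JJ}t_Jn_J(\gamma)\le C\xi(\gamma\cap F_n^i)$. Also $t_Jn/r_J\le C\eps^{s-1}a(n)$ for $J\in\JJ$. Hence some $J\in\JJ$ satisfies
$$t_J\big(m_{r_J}(\gamma)+Rn/r_J\big)\le\frac CN\,T_i(x,y)+CR\eps^{s-1}a(n).$$

At this scale, apply Lemma~\ref{l.pivotal} to $\gamma$ with $(t_J,r_J)$, and then apply Proposition~\ref{p.reroute} to the result, with $\ell=2Rn/r_J$. With probability close to $1$, both are available for all $J\in\JJ$. The first operation multiplies $m_{r_J}$ by at most $25$. On the final path, every site of weight above $t_J$ lies in $\gamma\cap F_n^i$ or in $I_x(t_J,r_J)\cup I_y(t_J,r_J)$. By \eqref{e.reroute} and \eqref{e.tj},
$$T(x,y)\le\Big(1+\frac CN\Big)T_i(x,y)+CR\eps^{s-1}a(n)+E(x)+E(y),$$
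where $E(x)=\sum_{J\in\JJ}\big(E_J(x)+\xi(I_x(t_J,r_J))\big)$.

Lemma~\ref{l.count}(c) gives $\E(E_J(x)\mid A_x)\le Ct_J$. Since $\alpha/2<1$, it also gives
$$\E\big(\xi(I_x(t_J,r_J))^{\alpha/2}\mid A_x\big)\le Ch(r_J)\,\E\big(\xi^{\alpha/2};\xi>t_J\big)\le Ct_J^{\alpha/2}.$$
We have $t_J\le C\eps^sa(n)$. So $\P(E(x)>\delta a(n)/4\mid A_x)$ is arbitrarily small when $\eps$ is small and $n$ is large. By \eqref{e.transfer} and Markov's inequality, $\GG=\{x\in\CC_n:E(x)\le\delta a(n)/4\}$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{t.heavy}}

Realize $\Pi$ as the increasing union of Poisson processes $\Pi^i$, with intensities $\mu^i(dz)\,\alpha w^{-\alpha-1}1_{w>2^{-i}}\,dw$. The sets $F^i=\Pi^i\cap\Pi_\LL$ are finite. Subsets of avoidable sets are avoidable, so $\Delta_F$ increases with $F$, and $\Delta_{F^i}\uparrow\Delta$. The next proof also shows that \eqref{e.Delta} is well defined.

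\begin{lemma}\label{l.finite}
Fix $i$. Jointly with the interfaces, the values of $T_i/a(n)$ between finitely many independent uniform sites of $\CC_n$ converge in law to the values of $\Delta_{F^i}$ between independent samples from $\nu$.
\end{lemma}

\begin{proof}
The weights are independent of the percolation, and $h(n)\P(\xi>wa(n))\to w^{-\alpha}$. So by (P5), the point process $\{(v/n,\xi_v/a(n)):v\in F_n^i\}$ converges to $\Pi^i$, jointly with the loops and the samples. Take a coupling in which all of this holds almost surely.

The limiting samples lie on no loop. Indeed, given $A_x$, FKG and RSW give an open circuit around $x$ between radii $\eps n$ and $\delta n$, with probability tending to $1$ as $\eps\to0$. Such a circuit keeps all interfaces of diameter above $2\delta n$ out of $\Lambda_{\eps n}(x)$. Now use \eqref{e.transfer}.

Consider sites of $F_n^i$ converging to $z\in\Pi^i$. Their four arms give four macroscopic interface strands ending at their hexagons, so $\Gamma$ visits $z$ at least twice. As there are no triple points, it visits $z$ exactly twice, and any other strand at the hexagon has vanishing diameter. Flipping the state of the site changes which pair of arms is connected. It therefore exchanges the outgoing halves of the two macroscopic passages. Consequently, if we flip the sites corresponding to a finite set $S\subset\Pi^i$, the macroscopic interfaces through them converge uniformly to the loops obtained by switching at $S$.

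Let $F_n$ be the set of sites corresponding to $F^i$. All interfaces adjacent to a site of $\CC_n$ are boundary loops of $\CC_n$. So $F_n$ contains $F_n^i\cap\CC_n$ for large $n$, and for two sampled sites,
$$T_i(x,y)=\min\big\{\xi(F_n\setminus S):\ S\subset F_n,\ \text{some path from $x$ to $y$ avoids }S\big\}.$$
By monotonicity, such a path exists if and only if $x$ and $y$ remain connected after flipping any subset of $S$. Two open sites are connected if and only if every interface has equal winding numbers around them. Only the finitely many modified interfaces can violate this, and their winding numbers converge because the samples lie on no loop. So, for large $n$, the sets allowed in the minimum are exactly the avoidable ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.heavy}]
{\bf(1)} Let $X_n$ and $X_n^i$ be the spaces $(\CC_n,\nu_n)$ with the distances $T/a(n)$ and $T_i/a(n)$. The winding numbers of the loops through $F^i$, over all switchings, divide the sample points into finitely many classes, and $\Delta_{F^i}$ vanishes within each class. So Lemma~\ref{l.finite} shows that $X_n^i$ converges in law to a finite metric measure space.

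Fix $\delta_0>0$, and apply Proposition~\ref{p.cutoff} with $\delta_0$. The total weight of $F_n^i\cap\CC_n$, divided by $a(n)$, is tight. So there is $B\ge1$ such that, with probability at least $1-2\delta_0$, we have $T\le Ba(n)$ on a set of measure at least $1-\delta_0$. Apply the proposition again, with $\delta_0/B$. With probability at least $1-3\delta_0$, for all large $i$ we get $0\le T-T_i\le2\delta_0a(n)$ on a set of measure at least $1-2\delta_0$.

Hence the Gromov--Prokhorov distance between $X_n$ and $X_n^i$ tends to $0$ in probability, as $n\to\infty$ and then $i\to\infty$. By completeness, $X_n$ converges in law, jointly with the interfaces. The limiting distances between samples are $\lim_i\Delta_{F^i}=\Delta$, and in particular they are finite.

\medskip\noindent{\bf(2)} Fix $\eps$ and $R$. By (P2), if $\delta$ is small, then with probability close to $1$ every path of diameter at least $\eps n$ in $\Lambda_{Rn}$ has a site of weight above $\delta a(n)$. As $\nu$ has no atoms, $\Delta(x,y)>0$ a.s. So, given $\Gamma,x,y$, some $F^i$ fails to be avoidable with positive probability. This event depends only on the positions of the points of $F^i$. On it, $\Delta(x,y)$ is at least the smallest of their weights, whose law has unbounded support.

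\medskip\noindent{\bf(3)} Multiplying the weights at $z$ by $g(z)$ multiplies the Poisson intensity by $g(z)^\alpha$. For $g=|f'|^{3/(4\alpha)}$ this is the factor $|f'|^{3/4}$ in the covariance rule for $\mu$, so the claim follows from (P5).
\end{proof}

\section{The averaging regime}\label{s.light}

\subsection{Segments that no path can avoid}

Fix $c>0$. A path $\sigma$ is of \emph{type $+$ in a set $A$} if it has a replacement $\sigma'\subset A$ with $\xi(\sigma')\le c|\sigma|$. It is of \emph{type $-$ in $A$} if it has a replacement $\sigma'\subset A$ with $|\sigma'|\le\xi(\sigma)/c$. The point of the next lemma is that one type serves all paths at once.

\begin{lemma}\label{l.trap}
Given $\theta>0$, there is $\eps>0$ such that for every large $r$ one of the two signs has the following property. With probability at least $1-\theta$, every complete $r$-piece starting in a given box $b$ contains a subpath of that type in $b^+$, whose endpoints are at least $\eps r$ apart.
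\end{lemma}

\begin{proof}
Take $\lambda,\eta$ from Lemma~\ref{l.force} with error $\theta/2$, and use auxiliary independent marks of density $\lambda/h(r)$. The expected number of marked $\eta r$-pivotal sites in $b^+$ is at most a constant $C_\theta$.

Condition on a site $v$ being $\eta r$-pivotal. Let $A\subset\Lambda_{\eta r}(v)$ be the annulus around $v$ with radii $u$ and $M^3u$. Say that $A$ has a given type if, of any two disjoint paths crossing $A$, one contains a subpath of that type in $A$ with endpoints at least $u$ apart. This depends only on the states and weights in $A$. We claim that, for a large constant $M$, the annulus has at least one type with conditional probability at least $1/2$.

Let $A_1$ and $A_2$ be the annuli with radii $(u,Mu)$ and $(M^2u,M^3u)$. The two closed arms and $v$ divide $\Lambda_{\eta r}(v)$ into two sides, each containing an open arm. If $A_i$ has three disjoint open crossings, then two of them are on the same side. So $A_i$ has four alternating arms and a disjoint fifth arm. By Reimer's inequality, RSW and (P1), this has small conditional probability when $M$ is large.

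Otherwise, Menger's theorem gives two sites in each $A_i$ that together meet every open crossing of $A_i$. One of them lies on each side. Let $z_1\in A_1$ and $z_2\in A_2$ be those on the first side. Of two disjoint crossings of $A$, one contains $z_1$. It stays on the first side, so it also contains $z_2$. Now compare the least weight of a path from $z_1$ to $z_2$ in $A$ with $c$ times the least length of such a path. If the first is at most the second, all these paths are of type $+$. Otherwise they are all of type $-$. This proves the claim.

Take $N$ such annuli, with inner radii $\eta r(LM^3)^{-j}$ for $1\le j\le N$. For one of the signs, at least $N/2$ of them have that type with conditional probability at least $1/4$. By (P3) and the independence of the weights, these events have small covariances when $L$ is large. By Chebyshev's inequality, for large $N$ and $L$ the conditional probability that none of them occurs is at most $\theta/(2C_\theta)$.

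So, with probability at least $1-\theta/2$, every marked $\eta r$-pivotal site in $b^+$ is surrounded by an annulus of the chosen type. By Lemma~\ref{l.force}, each complete piece contains such a site at distance at least $r$ from both of its ends. It therefore crosses that annulus twice, disjointly.
\end{proof}

\subsection{Bounded weights}

\begin{proof}[Proof of Theorem~\ref{t.light} for bounded $\xi$]
For the sign $+$, put $(w,w')=(\xi(\cdot),|\cdot|)$. For the sign $-$, put $(w,w')=(|\cdot|,\xi(\cdot))$. Call $H\ge0$ \emph{admissible} for a sign if the following holds for every $\delta>0$, with probability tending to $1$ as $n\to\infty$: every path $\gamma\subset\Lambda_n$ has a replacement $\gamma'\subset\Lambda_{2n}$ with
$$w(\gamma')\le Hw'(\gamma)+\delta q(n).$$
Let $H_+$ and $H_-$ be the infima of the admissible constants. The first is finite because $\xi$ is bounded. The second is finite by \eqref{e.length}, since $n=o(q(n))$.

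It suffices to prove that $H_+H_-\le1$. Indeed, $\max_{\CC_n}D/q(n)$ is tight by (P4a). So, uniformly on $\CC_n$ and in probability,
$$T\le H_+D+o(q(n))\qquad\text{and}\qquad D\le H_-T+o(q(n)).$$
By (P4b) this forces $H_+H_-\ge1$. If the product equals $1$, the theorem holds with $c_\xi=H_+$. The statement about ratios uses that $D(x,y)/q(n)$ is bounded away from $0$ in probability for uniform $x,y$, by (P4b) and (P5).

Suppose then that $H_+H_->1$, and fix $c\in(1/H_-,H_+)$. A path $\sigma$ of type $+$ satisfies $H_+|\sigma|-\xi(\sigma')\ge(H_+-c)|\sigma|$. A path of type $-$ satisfies $H_-\xi(\sigma)-|\sigma'|\ge(cH_--1)|\sigma'|$. So Lemma~\ref{l.trap} and (P4b) give $\eps>0$ such that, for every large $r$, there is a sign for which the following local event has probability at least $1-\theta_0/2$. Here $H$ denotes $H_+$ or $H_-$, according to the sign.
\begin{itemize}
\item[(G1)] Every complete $r$-piece starting in $b$ contains a subpath $\sigma$ with a replacement $\sigma'\subset b^+$ such that $w(\sigma')\le Hw'(\sigma)-\eps q(r)$.
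\end{itemize}
For any fixed $\delta>0$, the following local event has probability tending to $1$ as $r\to\infty$.
\begin{itemize}
\item[(G2)] Every path $\sigma\subset b^+$ has a replacement $\sigma'$ within distance $30r$ of $b$ such that $w(\sigma')\le(H+\delta)w'(\sigma)+\delta q(r)$.
\end{itemize}

Fix a small $\delta$, then a large $r$, and let $n\to\infty$. The following estimates hold with probability tending to $1$, for all paths $\gamma\subset\Lambda_n$ at once. Write $m=m_r(\gamma)$, and cut $\gamma$ into $r$-pieces. We keep the last piece, at a cost $O_r(1)$, and replace the others in two ways.

First, replace each piece by a shortest path in the corresponding $b^+$. The variables $N_bW(b^+)/q(r)$ have bounded moments by Lemma~\ref{l.W}. So Lemma~\ref{l.animal} gives
\begin{equation}\label{e.first}
w(\gamma')\le C_1q(r)m+O_r(n),
\end{equation}
where $C_1$ does not depend on $\delta$ or $r$.

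Second, use shortest paths only for the pieces that start in boxes where (G2) fails. By H\"older's inequality and Lemma~\ref{l.animal}, these cost at most $\delta q(r)m+O_r(n)$ in total, if $r$ is large. If (G1) and (G2) both hold, use (G1) on a subpath of the piece and (G2) on the two remaining parts. If only (G2) holds, use it on the whole piece. By Lemma~\ref{l.animal} there are at most $Cm+O(n)$ pieces. By Corollary~\ref{c.density}, at least $m/C-O(n)$ of them gain from (G1). So, if $\delta$ is small, we obtain a replacement with
\begin{equation}\label{e.second}
w(\gamma'')\le(H+\delta)w'(\gamma)-\eps_1q(r)m+O_r(n),
\end{equation}
where $\eps_1>0$ does not depend on $\delta$ or $r$.

Take the convex combination of \eqref{e.first} and \eqref{e.second} that eliminates $m$. It gives
$$w(\gamma')\wedge w(\gamma'')\le\frac{C_1}{C_1+\eps_1}(H+\delta)\,w'(\gamma)+O_r(n).$$
Since $n=o(q(n))$, the constant on the right is admissible. For small $\delta$ it is less than $H$, whichever sign occurred. This is a contradiction.
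\end{proof}

\subsection{Proof of Theorem~\ref{t.light}}

It remains to show that truncating the weights at a large constant has little effect. By decreasing $\beta$, assume that $\kappa:=\beta d-3/4$ lies in $(0,1]$. Put $\eps=\kappa/100$. Take $K,r_j,t_j$ from Proposition~\ref{p.reroute}, with $s=d+\eps$ and $k$ large. Set
$$\tau_J=r_J^{d+4\eps},\qquad u_J=r_J\lceil r_J^\eps\rceil .$$
Markov's inequality gives
\begin{equation}\label{e.tails}
t_J\le Cr_J^d,\qquad\P(\xi>\tau_J)\,h(r_J)\le Cr_J^{-\kappa}.
\end{equation}
Let $T^J$ be the passage time for the weights $\xi\wedge\tau_J$, and let $c_J$ be its constant from the bounded case. Below, $J$ is large, and we write $r=r_J$, $u=u_J$.

\medskip\noindent{\bf Heavy sites on geodesics are important.} For a $u$-box $b$, apply Proposition~\ref{p.reroute} around $b$ with $\ell=2u/r$. The first term in \eqref{e.reroute} is at most $Cr^{d+3\eps}$. By Lemma~\ref{l.count}(a) and \eqref{e.tails}, $\|E_J(x)\|_k\le Cr^d$. Take a union bound over $x$, with $k$ large. We obtain a local event $G_b$, of probability at least $1-r^{-100}$, on which the following holds: every path within distance $r$ of $b$ with all weights at most $t_J$ has a replacement of total weight less than $\tau_J$.

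Let $\gamma$ be a $T^J$-geodesic from $x$ to $y$. Suppose that $v\in\gamma\cap b$ has $\xi_v>\tau_J$, and that $G_b$ holds. Then
$$v\in I(t_J,r)\cup I_x(t_J,r)\cup I_y(t_J,r).$$
Otherwise Lemma~\ref{l.bypass}(a) would give a bypass of $v$. Its interior could be replaced at a cost less than $\tau_J$, while leaving out $v$ saves $\tau_J$.

So the number of sites of $\gamma$ of weight above $\tau_J$ is at most
\begin{equation}\label{e.number}
\sum_{b\,:\,b\cap\gamma\ne\emptyset}Y_b+e_J(x)+e_J(y),
\end{equation}
where
$$Y_b=\#\{v\in b\cap I(t_J,r):\xi_v>\tau_J\}+u^21_{G_b^c},\qquad e_J(x)=\#\{v\in I_x(t_J,r):\xi_v>\tau_J\}.$$
Lemma~\ref{l.count} and \eqref{e.tails} give $\|Y_b\|_8\le Cr^{2\eps-\kappa/8}$ and $\E(e_J(x)\mid A_x)\le Cr^{-\kappa}$.

\medskip\noindent{\bf Raising the truncation level.} Let $x,y$ be independent uniform sites of $\CC_n$, and work on the event $\CC_n\subset\Lambda_{Rn}$. Fix a large $J_0$, and let $J_n$ be the largest $J$ with $r_J\le n^{1-2\eps}$. For $J_0\le J\le J_n$ we have $n/u\ge n^\eps/2$. Hence, with probability tending to $1$, Lemma~\ref{l.animal} for $Y_b$ and the bound \eqref{e.boxes} hold at all these scales $u$, and so does \eqref{e.length}. The last two, together with $n/u\le Cq(n)/q(u)$ and $q(u)\ge r^d$, give
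$$m_u(\gamma)+Rn/u\le C_R\,r^{-d}\big(T^J(x,y)+q(n)\big).$$
Passing from $\tau_J$ to $\tau_{J+1}$ increases the weight of $\gamma$ by at most $\tau_{J+1}$ times \eqref{e.number}. Since $6\eps-\kappa/8<-\kappa/16$, we get
\begin{equation}\label{e.step}
T^{J+1}(x,y)-T^J(x,y)\le C_R\,r_J^{-\kappa/16}\big(T^J(x,y)+q(n)\big)+\tau_{J+1}\big(e_J(x)+e_J(y)\big).
\end{equation}
Given $A_x$, the sum $\sum_{J\le J_n}\tau_{J+1}e_J(x)$ has mean at most $Cn^{d+4\eps-\kappa}=o(q(n))$. By \eqref{e.transfer}, the endpoint terms are negligible.

At $J=J_n$, the expected sum of $Y_b$ over all boxes meeting $\Lambda_{Rn}$ is at most
$$C_R\big((n/r)^2r^{-\kappa}+n^2r^{-100}\big)\longrightarrow0.$$
Also $e_{J_n}(x)=e_{J_n}(y)=0$ with probability tending to $1$. So the $T^{J_n}$-geodesic has no truncated weight, and $T(x,y)=T^{J_n}(x,y)$. Iterating \eqref{e.step} now yields, in probability,
$$0\le T(x,y)-T^{J_0}(x,y)\le C_R\,r_{J_0}^{-\kappa/16}\big(T^{J_0}(x,y)+q(n)\big)+o(q(n)).$$

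Recall that $T^J(x,y)/D(x,y)\to c_J$ for each fixed $J$, and that $D(x,y)/q(n)$ is tight and bounded away from $0$ in probability. The last display therefore shows that $T(x,y)/D(x,y)$ is tight. Since $T^J\le T$, the non-decreasing sequence $c_J$ has a limit $c_\xi\in(0,\infty)$. Letting $n\to\infty$, then $J_0\to\infty$, and then $R\to\infty$, we obtain $T(x,y)/D(x,y)\to c_\xi$ in probability.\qed

\end{document}
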